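\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lam}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\That}{\widehat{\Theta}}
\newcommand{\Ttil}{\widetilde{\Theta}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\nF}[1]{\|#1\|_{(F)}}
\newcommand{\nS}[1]{\|#1\|_{(S)}}
\newcommand{\nN}[1]{\|#1\|_{(N)}}
\newcommand{\nop}[1]{\|#1\|_{(op)}}
\newcommand{\nrc}[1]{\|#1\|_{(rc)}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}
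\DeclareMathOperator{\trace}{trace}

\title{A Short Analysis of Calibrated Elastic Regularization\\ in Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Zhang showed that the calibrated spectrum elastic net completes a low-rank matrix with an error proportional to the noise level. We give short and complete proofs of their deterministic error bound and of its probabilistic form, with the same constants and under weaker hypotheses. The deterministic bound follows from the optimality condition by completing a square. The probabilistic bound, originally based on a Neumann series and a graphical computation of moments, follows by comparing a linear system with the system in which one row or column of the data is left out. The only external tools are the matrix Bernstein inequality and the tail bound for matrix Gaussian series. The conditions on joint coherence and spikiness turn out to be unnecessary.
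\end{abstract}

\section{Introduction}
Consider an unknown matrix $\Theta\in\R^{d_1\times d_2}$ of rank $r\ge1$, observed through
\[
y_i=\Theta_{\omega_i}+\veps_i,\qquad i=1,\dots,n,
\]
at positions $\omega_i\in\Omega^*=\{1,\dots,d_1\}\times\{1,\dots,d_2\}$. Put $d=d_1+d_2$ and $\pi_0=n/(d_1d_2)$. For penalty levels $\lam_1,\lam_2>0$, the calibrated spectrum elastic net (E-net) of Sun and Zhang \cite{SZ} is
\begin{equation}\label{enet}
\That=\Big(1+\frac{\lam_2}{\pi_0}\Big)\Ttil,\qquad
\Ttil=\argmin_M\Big\{\frac12\sum_{i=1}^n(M_{\omega_i}-y_i)^2+\lam_1\nN{M}+\frac{\lam_2}{2}\nF{M}^2\Big\},
\end{equation}
where $\nN{\cdot}$ is the nuclear norm and $\nF{\cdot}$ the Frobenius norm.

The error bounds for the convex estimators of \cite{KLT,NW} do not tend to zero with the noise level $\sigma$. The bound for (\ref{enet}) does, and \cite{SZ} reaches it in two stages. Theorem 2 there gives deterministic conditions for $\nF{\That-\Theta}\le2\sqrt r\lam_1/\pi_0$. Its proof treats $\lam_2\le\pi_0$ and $\lam_2\ge\pi_0$ separately and rests on a second-order expansion of the nuclear norm, stated without proof. Theorem 3 there gives the mean squared error $32\sigma^2rd(\log d)/n$ for a random sample of size $n\gtrsim r^2d\log d$. Its proof, given in outline, expands a dual certificate in a Neumann series and bounds every term by trace moments, in the manner of \cite{CT}.

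We know of no other proof of these theorems, but dual certificates have been studied at length for exact recovery. The golfing scheme \cite{Gross,Recht,Chen} and the U-statistics of \cite{Yan} avoid the combinatorics by constructing a different certificate, whereas the analysis of (\ref{enet}) calls for a ridge version of the least squares certificate of \cite{CR}. The Neumann iterates of the least squares certificate were controlled in \cite{DC} by a leave-one-out induction after an initial golfing phase, and in \cite{Hariri}, at the optimal sample size, by trace moments, cumulants and a graph count. For noisy data and $\lam_2=0$, \cite{CCFMY} obtained errors proportional to $\sigma$ through an auxiliary nonconvex problem, under an upper bound on the noise level.

Our aim is to prove both theorems of \cite{SZ} in full, with no expansion, no combinatorics and no induction. Two observations make this possible. First, a subgradient of the nuclear norm is a contraction, and this fact alone supplies the curvature needed for every value of $\lam_2$. Second, the spectral norm of the certificate is controlled by the row and column lengths of the solution of one linear system, and these lengths satisfy a self-bounding inequality.

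Section 2 states the results and compares the arguments with earlier ones. Section 3 proves the deterministic bound, Section 4 the bound on the certificate, and Section 5 the probabilistic bound.

Our notation largely follows \cite{SZ}. We write $\nS{M}$ for the largest singular value, $\|M\|_\infty$ for the largest absolute entry, and $\langle M_1,M_2\rangle=\trace(M_1^\top M_2)$. Calligraphic letters are linear maps on $\R^{d_1\times d_2}$, with operator norm $\nop{\cdot}$ and semidefinite order $\preceq$ taken with respect to this inner product. The identity is $\cI$, and $\cP^\perp=\cI-\cP$ for a projection $\cP$. The matrix $E_\omega$ has a one at $\omega$ and zeros elsewhere, and $\cP_\omega M=M_\omega E_\omega$. Coordinate vectors are denoted by $e_j$.

\section{Analysis of estimation accuracy}
Let $\Theta=U\diag(s_1,\dots,s_r)V^\top$ be the singular value decomposition, with $s_1\ge\dots\ge s_r>0$. The tangent space $T$ has dimension $r(d-r)$ and orthogonal projection
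\begin{equation}\label{PT}
\cP_TM=UU^\top M+MVV^\top-UU^\top MVV^\top .
\end{equation}
Since $\cP_T^\perp M=(I-UU^\top)M(I-VV^\top)$, the map $\cP_T^\perp$ does not increase the spectral norm. Put
\[
\cH=\sum_{i=1}^n\cP_{\omega_i},\qquad \cW=\frac{\cH}{\pi_0}-\cI,\qquad
\rho=\frac{\pi_0}{\pi_0+\lam_2},\qquad
\cA=\frac{\cH+\lam_2\cI}{\pi_0+\lam_2}=\cI+\rho\cW,
\]
and
\[
\veps=\sum_{i=1}^n\veps_iE_{\omega_i},\qquad \cR=\rho\cW\cP_T,\qquad \Dbar=\cR(\lam_2\Theta+\lam_1UV^\top).
\]
The map $\cP_T\cA\cP_T=\cP_T+\cP_T\cR$ is positive definite on $T$. Inverting it there, define
\[
\cK=(\cP_T+\cP_T\cR)^{-1}\cP_T,\qquad \cQ=\cI-\cH\cK/(\pi_0+\lam_2).
\]
The quantities $\cR$, $\Dbar$ and $\cQ$ are those of \cite{SZ}. As $\cK$ maps into $T$ and $\cP_T\cA\cK=\cP_T$, we have
\begin{equation}\label{resid}
\cI-\cA\cK=\cP_T^\perp\cQ=\cP_T^\perp(\cI-\cR\cK).
\end{equation}

\begin{theorem}\label{thm-det}
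Suppose that
\begin{align}
&\nop{\cP_T\cR}\le1/2,\qquad s_r\ge5\lam_1/\lam_2,\label{c1}\\
&\nF{\cK(\Dbar+\veps)}\le0.6\sqrt r\lam_1,\qquad \nS{\cP_T^\perp\cQ(\Dbar+\veps)}\le\lam_1.\label{c2}
\end{align}
Then $\nF{\That-\Theta}\le2\sqrt r\lam_1/\pi_0$.
\end{theorem}

This contains Theorem 2 of \cite{SZ}, which draws the same conclusion from (\ref{c1}), $\nS{\cP_T^\perp\veps}\le\lam_1$ and
\[
\max\big\{\nF{\cP_T\Dbar},\nF{\cP_T\veps}\big\}\le\sqrt r\lam_1/8,\qquad
\nS{\Dbar-\cR\cK\Dbar}\le\lam_1/4,\qquad \nS{\cQ\veps}\le3\lam_1/4 .
\]
Indeed, (\ref{c1}) gives $\nop{\cK}\le2$, so the first of these three inequalities yields $\nF{\cK(\Dbar+\veps)}\le\sqrt r\lam_1/2$. By (\ref{resid}), the other two yield the second half of (\ref{c2}).

For random sampling, define
\[
\mu_0=\max\big\{(d_1/r)\|UU^\top\|_\infty,\,(d_2/r)\|VV^\top\|_\infty\big\}\ge1,\qquad
\kappa_*=\frac{\nF{\Theta}}{\sqrt r\,s_r},\qquad N=\frac{n}{d\log d}.
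\]

\begin{theorem}\label{thm-prob}
Let the $\omega_i$ be iid uniform in $\Omega^*$, and let the $\veps_i$ be iid centered Gaussian with variance $\sigma^2$, independent of the $\omega_i$. Fix penalty levels with
\begin{equation}\label{lams}
\lam_1=\sigma\sqrt{8\pi_0d\log d},\qquad N^{1/4}\le\lam_2\nF{\Theta}/\lam_1\le2N^{1/4}.
\end{equation}
There is a numerical constant $C$ such that, if
\begin{equation}\label{size}
n\ge C\max\{\mu_0^2,\kappa_*^4\}\,r^2d\log d,
\end{equation}
then with probability at least $1-1/d^2$,
\[
\nF{\That-\Theta}^2/(d_1d_2)\le32\sigma^2rd(\log d)/n .
\]
\end{theorem}

This contains Theorem 3 of \cite{SZ}, which requires in addition that $N\ge C(\mu_1+r)\mu_1r$ and $N\ge C\alpha_{sp}^{4/3}r^2$. Here $\mu_1=\sqrt{d_1d_2/r}\,\|UV^\top\|_\infty$ is the joint coherence and $\alpha_{sp}=\sqrt{d_1d_2}\,\|\Theta\|_\infty/\nF{\Theta}$ is the spikiness.

The next lemma collects all that we need about the sampled positions. A \emph{line} $L$ is one of the $d$ rows and columns of $\Omega^*$. It has $|L|$ entries and receives $n_L=\#\{i:\omega_i\in L\}$ observations.

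\begin{lemma}\label{lem}
Let the $\omega_i$ be iid uniform in $\Omega^*$, and let $M=U\Lambda V^\top$ for a fixed $r\times r$ matrix $\Lambda$. Put $\mu=\mu_0r$ and $\delta=\sqrt{\mu/N}$. There are numerical constants $c_0,C_0>0$ such that, if $\delta\le c_0$, then with probability at least $1-0.1/d^2$,
\begin{gather}
\nop{\cP_T\cW\cP_T}\le C_0\delta,\qquad \max_Ln_L\le(1+C_0\delta)\pi_0d,\label{easy}\\
\nS{\cW\cK M}\le C_0\delta(1+\delta\sqrt\mu)\nF{M}.\label{cert}
\end{gather}
\end{lemma}

Compared with \cite{SZ}, we keep the idea of solving the problem linearized on $T$ and using its residual as a certificate. Inequality (\ref{curv}) below takes the place of their expansion of the nuclear norm, and (\ref{cert}) takes the place of their moment lemma. We combine (\ref{curv}) with the monotonicity of the subdifferential, a device also used in \cite{KLT}. The case $\lam_2\ge\pi_0$ in \cite{SZ} relies on $\pi_0s_r\ge\lam_1$ and $\nS{\cP_T^\perp(\veps+\Dbar)}=\nS{\cP_T^\perp\veps}$. We do not see how to derive these from the hypotheses, and our proof needs neither.

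Compared with \cite{DC}, from which we take the idea of leaving a line out of the certificate (see also \cite{AFWZ,CCFMY}), we apply the idea once, to the exact solution $\cK M$, and have no iterates to follow. The step from line lengths to the spectral norm is a classical inequality for entrywise products \cite[Chapter 5]{HJ}, versions of which were used for matrix completion in \cite{BJ,CL}. The use of line lengths to avoid $\mu_1$ is due to \cite{Chen}, and the bounds (\ref{easy}) are standard \cite{CR,Gross,Recht}. Unlike the noiseless results of \cite{Hariri,Yan}, Theorem \ref{thm-prob} does not have a sample size linear in $r$; it retains the $r^2$ of \cite{SZ}.

\section{Proof of Theorem \ref{thm-det}}
Put $a=1-\rho\in(0,1)$, so that $\cA\succeq a\cI$ and $\pi_0/\lam_2=\rho/a$. Define
\[
\Delta=\frac{\pi_0}{\lam_1}(\That-\Theta),\qquad B=\frac{\Dbar+\veps}{\lam_1},\qquad
X=\cK B,\qquad S=B-\cA X,\qquad D=X-UV^\top .
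\]
We must show $\nF{\Delta}\le2\sqrt r$, and we do so by comparing $\Delta$ with its linearization $D$. By (\ref{resid}) and (\ref{c2}), we have $X,D\in T$, $S\in T^\perp$ and
\[
\nF{X}\le0.6\sqrt r,\qquad \nF{D}\le1.6\sqrt r,\qquad \nS{UV^\top+S}\le1 .
\]

The optimality condition for (\ref{enet}) reads $\pi_0\cA\That=\cH\Theta+\veps-\lam_1G$, where $\nS{G}\le1$ and $\langle G,\That\rangle=\nN{\That}$. Since $\cH-\pi_0\cA=\lam_2\rho\cW$, it is equivalent to $\cA(\Delta+UV^\top)=B+UV^\top-G$, that is,
\[
\Gamma:=\cA(\Delta-D)=UV^\top+S-G .
\]
The matrix $U^\top\Gamma V=I-U^\top GV$ has nonnegative diagonal entries. Let $\gamma=\langle\Gamma,UV^\top\rangle$ be their sum. Then $\langle\Gamma,\Theta\rangle\ge s_r\gamma$, while $\langle\Gamma,\That\rangle=\langle UV^\top+S,\That\rangle-\nN{\That}\le0$. Hence, by (\ref{c1}),
\begin{equation}\label{mono}
\langle\Gamma,\Delta\rangle\le-\pi_0s_r\gamma/\lam_1\le-5\rho\gamma/a .
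\end{equation}
As $G$ is a contraction, $\nF{\Gamma V}^2=\nF{U-GV}^2\le2r-2\trace(U^\top GV)=2\gamma$, and likewise $\nF{U^\top\Gamma}^2\le2\gamma$. Thus
\begin{equation}\label{curv}
\nF{\cP_T\Gamma}^2\le\nF{U^\top\Gamma}^2+\nF{\Gamma V}^2\le4\gamma ,
\end{equation}
and so $-\langle\Gamma,D\rangle\le\gamma+2\sqrt\gamma\nF{X}$. Together with (\ref{mono}) and $\gamma\le\gamma/a$, this gives
\begin{equation}\label{square}
\langle\cA(\Delta-D),\Delta-\rho D\rangle\le\rho\big(2\sqrt\gamma\nF{X}-4\gamma/a\big)\le a\nF{X}^2/4 .
\end{equation}

Now complete the square. With $F=\Delta-(1-a/2)D$, the left side of (\ref{square}) is
\[
\langle\cA(F-aD/2),F+aD/2\rangle=\langle\cA F,F\rangle-\frac{a^2}{4}\langle\cA D,D\rangle
\ge a\nF{F}^2-\frac{3a^2}{8}\nF{D}^2,
\]
where we used $D\in T$ and (\ref{c1}). Therefore
\[
\nF{F}^2\le(0.09+0.96a)r\le(0.4+0.8a)^2r,
\]
the last two expressions differing by $\{(0.8a-0.2)^2+0.03\}r$. It follows that
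\[
\nF{\Delta}\le(0.4+0.8a)\sqrt r+(1-a/2)\,1.6\sqrt r=2\sqrt r. \tag*{$\square$}
\]

\section{Proof of Lemma \ref{lem}}
The rows of $U$ and $V$ have squared lengths at most $\mu/d_1$ and $\mu/d_2$, respectively. Put $\nu^2=\mu/d_1+\mu/d_2$. Then
\[
\nF{\cP_TE_\omega}\le\nu,\qquad \|X\|_\infty\le\nu\nF{X}\ \text{ for }X\in T,\qquad \delta^2=\nu^2(\log d)/\pi_0 .
\]
We measure rows and columns with the norm
\[
\nrc{X}=\max\Big\{\sqrt{d_1}\max_j\|e_j^\top X\|_2,\ \sqrt{d_2}\max_k\|Xe_k\|_2,\ \sqrt\mu\,\nF{X}\Big\}.
\]
The following bound for the entrywise product $W\circ X$ is deterministic, so $X$ may depend on the sample.

\begin{proposition}\label{prop}
For $X\in T$ and any matrix $W$, we have $\nS{W\circ X}\le3\sqrt{\mu/(d_1d_2)}\,\nS{W}\nrc{X}$. In particular, $\|X\|_\infty\le3\nu\nrc{X}/\sqrt d$.
\end{proposition}

\noindent{\bf Proof.} If the rows of $A$ and $B$ have lengths at most $\alpha$ and $\beta$, then for unit vectors $x$ and $y$,
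\[
x^\top\{W\circ(AB^\top)\}y=\langle\diag(x)A,\,W\diag(y)B\rangle\le\alpha\beta\nS{W}.
\]
By (\ref{PT}), $X=U(X^\top U)^\top+(XV)V^\top-(UU^\top XV)V^\top$, and each of the three terms has $\alpha\beta\le\sqrt{\mu/(d_1d_2)}\,\nrc{X}$. For the last claim take $W=E_\omega$. \hfill$\square$

\medskip
Below, $\lesssim$ hides numerical constants only. We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} in the following form. Let $Y_i$ be independent $p\times q$ random matrices with $p+q\le d^2$ and $\nS{Y_i}\le b$, and let $\sum_i\E Y_iY_i^\top$ and $\sum_i\E Y_i^\top Y_i$ have spectral norms at most $v$. Then, with probability at least $1-d^{-10}$,
\begin{equation}\label{bern}
\Big\|\sum_i(Y_i-\E Y_i)\Big\|_{(S)}\lesssim\sqrt{v\log d}+b\log d .
\end{equation}
We shall apply it $3d+3$ times, for a total failure probability of at most $(3d+3)d^{-10}\le0.1/d^2$.

\medskip
\noindent{\bf Proof of Lemma \ref{lem}.} Normalize $\nF{M}=1$, so that $\nrc{M}=\sqrt\mu$. Let $\cP_L=\sum_{\omega\in L}\cP_\omega$, and let $J$ be the $d_1\times d_2$ matrix with all entries equal to $\sqrt{\mu/(d_1d_2)}$.

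\medskip
\noindent{\it Step 1: Sums of independent terms.} Inequality (\ref{bern}) with $b=v=\nu^2/\pi_0$ gives, for all lines $L$,
\begin{gather}
\nop{\cP_T\cW\cP_T}\lesssim\delta,\qquad \nop{\cP_T\cW\cP_L^\perp\cP_T}\lesssim\delta,\qquad
\Big|\frac{n_L}{\pi_0|L|}-1\Big|\lesssim\delta,\label{s1}\\
\nS{\cW M}\lesssim\delta,\qquad\nS{\cW J}\lesssim\delta.\label{s2}
\end{gather}
In (\ref{s1}) the summands are $\cP_T\cP_{\omega_i}\cP_T/\pi_0$, the same multiplied by $1\{\omega_i\notin L\}$, and $1\{\omega_i\in L\}/(\pi_0|L|)$. They are positive semidefinite with norm at most $b$, and their means add up to at most the identity, so $v=b$ is admissible. In (\ref{s2}) the summands are $X_{\omega_i}E_{\omega_i}/\pi_0$ with $X=M$ or $X=J$. For these one may take $b=\|X\|_\infty/\pi_0$ and $v=\max_L\nF{\cP_LX}^2/\pi_0$, and both matrices satisfy $\|X\|_\infty\le\mu/\sqrt{d_1d_2}\le\nu^2$ and $\nF{\cP_LX}^2\le\nu^2$. In particular, (\ref{easy}) holds. We take $c_0$ small enough that the three quantities in (\ref{s1}) are at most $1/2$.

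\medskip
\noindent{\it Step 2: Leaving out a line.} Let $Z=\cK M$ and $Z^L$ be the solutions in $T$ of
\begin{equation}\label{loo}
Z+\rho\cP_T\cW Z=M,\qquad Z^L+\rho\cP_T\cW\cP_L^\perp Z^L=M,
\end{equation}
with $Z^L=0$ if the second system is singular. Under (\ref{s1}) it is nonsingular, both solutions have Frobenius norm at most $2$, and
\begin{equation}\label{frob}
\nF{Z-M}\lesssim\delta,\qquad\nF{Z^L-M}\lesssim\delta,\qquad Z^L-Z=\rho\cK\cW\cP_LZ^L .
\end{equation}
Condition on the set $I_L=\{i:\omega_i\in L\}$ and on the positions $\omega_i$ with $i\notin I_L$. This fixes $n_L$ and $Z^L$, and the remaining positions are iid uniform in $L$. With $Y_i=Z^L_{\omega_i}\cP_TE_{\omega_i}/\pi_0$ and conditional expectations,
\[
\cP_T\cW\cP_LZ^L=\sum_{i\in I_L}(Y_i-\E Y_i)+\Big(\frac{n_L}{\pi_0|L|}-1\Big)\cP_T\cP_LZ^L .
\]
Apply (\ref{bern}) conditionally to the $Y_i$, viewed as vectors of length $d_1d_2$, with $b=\nu\|Z^L\|_\infty/\pi_0$ and $v=n_L\nu^2\nF{\cP_LZ^L}^2/(\pi_0^2|L|)$. On the intersection of the resulting events with (\ref{s1}), we get from (\ref{frob}) and $\nop{\cK}\le2$ that, for every $L$,
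\begin{equation}\label{eta}
\eta_L:=\nF{Z^L-Z}\lesssim\delta\nF{\cP_LZ^L}+\delta^2\|Z^L\|_\infty/\nu .
\end{equation}

\medskip
\noindent{\it Step 3: A self-bounding inequality.} The rest of the proof is deterministic. Let $L$ be the $j$th row. By the triangle inequality and Proposition \ref{prop},
\[
\nF{\cP_LZ^L}\le\nrc{Z}/\sqrt{d_1}+\eta_L,\qquad \|Z^L\|_\infty/\nu\le3\nrc{Z}/\sqrt d+\eta_L .
\]
Insert these in (\ref{eta}). For small $c_0$ the terms in $\eta_L$ are absorbed on the left, which leaves
\begin{equation}\label{row1}
\sqrt{d_1}\,\eta_L\lesssim\delta\nrc{Z}.
\end{equation}
Next, (\ref{loo}) says that $Z^L-M=\cP_TY$ for a matrix $Y$ whose $j$th row is zero. For such a matrix, (\ref{PT}) gives $e_j^\top\cP_TY=e_j^\top UU^\top Y(I-VV^\top)$. Since $U^\top Y=U^\top\cP_TY$, we obtain from (\ref{frob})
\begin{equation}\label{row2}
\sqrt{d_1}\,\|e_j^\top(Z^L-M)\|_2\le\sqrt\mu\,\nF{Z^L-M}\lesssim\delta\sqrt\mu .
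\end{equation}
The sum of (\ref{row1}) and (\ref{row2}) bounds $\sqrt{d_1}\|e_j^\top(Z-M)\|_2$. Columns are handled by transposition, and the Frobenius norm by (\ref{frob}). Therefore
\[
\nrc{Z-M}\lesssim\delta\sqrt\mu+\delta\nrc{Z}\le2\delta\sqrt\mu+\delta\nrc{Z-M},
\]
and so $\nrc{Z-M}\lesssim\delta\sqrt\mu$ for small $c_0$. Finally, $\cW$ is entrywise multiplication by the matrix $\sqrt{d_1d_2/\mu}\,\cW J$. Proposition \ref{prop} and (\ref{s2}) thus give
\[
\nS{\cW Z}\le\nS{\cW M}+3\nS{\cW J}\nrc{Z-M}\lesssim\delta+\delta^2\sqrt\mu. \tag*{$\square$}
\]

\section{Proof of Theorem \ref{thm-prob}}
Since $(2\sqrt r\lam_1/\pi_0)^2/(d_1d_2)=32\sigma^2rd(\log d)/n$, it suffices to verify (\ref{c1}) and (\ref{c2}). By (\ref{lams}) and (\ref{size}), $\lam_2s_r/\lam_1\ge\{N/(\kappa_*^4r^2)\}^{1/4}\ge5$ once $C\ge625$.

\medskip
\noindent{\it Step 1: The sampled positions.} Apply Lemma \ref{lem} to $M=\lam_2\Theta+\lam_1UV^\top$. As $N\ge C\mu^2\ge Cr^2$,
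\[
\delta\le\delta\sqrt\mu\le C^{-1/2},\qquad
\delta\nF{M}\le\delta\lam_1(2N^{1/4}+\sqrt r)\le3\lam_1(\mu^2/N)^{1/4}\le3C^{-1/4}\lam_1 .
\]
We have $\cK\Dbar=\rho\cK\cP_T\cW\cP_TM$. Also $\cK\Dbar=\cK(\cA-\cI)M=M-\cK M$, so (\ref{resid}) gives $\cP_T^\perp\cQ\Dbar=\rho\cP_T^\perp\cW\cK M$. Hence, for large $C$, with probability at least $1-0.1/d^2$,
\begin{gather*}
\nop{\cP_T\cW\cP_T}\le0.01,\qquad\max_Ln_L\le1.01\pi_0d,\\
\nF{\cK\Dbar}\le0.01\lam_1,\qquad\nS{\cP_T^\perp\cQ\Dbar}\le0.01\lam_1 .
\end{gather*}
Condition on positions with these properties. Then (\ref{c1}) holds, and it remains to prove $p_1+p_2\le0.9/d^2$ for the conditional probabilities
\[
p_1=P\big\{\nS{\cP_T^\perp\cQ\veps}>0.99\lam_1\big\},\qquad p_2=P\big\{\nF{\cK\veps}>0.59\sqrt r\lam_1\big\}.
\]

\medskip
\noindent{\it Step 2: The noise.} The matrix $\veps$ is centered Gaussian with covariance $\sigma^2\cH$. The map $\cK_0=\cK/(\pi_0+\lam_2)$ is positive semidefinite and satisfies $\cK_0\cH\cK_0\preceq\cK_0(\cH+\lam_2\cI)\cK_0=\cK_0$. Thus
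\[
\cQ\cH\cQ^\top=\cH-2\cH\cK_0\cH+\cH\cK_0\cH\cK_0\cH\preceq\cH ,
\]
so $Y=\cQ\veps$ has smaller covariance than $\veps$. For a unit vector $x$ it follows that $\E\|x^\top Y\|_2^2\le\E\|x^\top\veps\|_2^2\le\sigma^2\max_Ln_L$, and the same holds for $Y^\top$. Hence $\E YY^\top$ and $\E Y^\top Y$ have spectral norms at most $v=1.01\sigma^2\pi_0d$. Any centered Gaussian $d_1\times d_2$ matrix with this property satisfies $P\{\nS{Y}\ge t\}\le d\,e^{-t^2/(2v)}$ \cite[Theorem 1.5]{Tropp}. Therefore
\[
p_1\le d^{\,1-4(0.99)^2/1.01}\le d^{-11/4}.
\]

The covariance $\sigma^2\cK\cH\cK$ of $\cK\veps$ has rank at most $k=r(d-r)$ and norm at most $1.01\sigma^2\pi_0/0.99^2\le1.04\sigma^2\pi_0$. Since $8(0.59)^2/1.04\ge8/3$,
\[
p_2\le P\big\{\chi_k^2>(8/3)rd\log d\big\}.
\]
If $d\ge4$, then $p_1\le0.4/d^2$, and Markov's inequality with $\E e^{3\chi_k^2/8}=2^k\le2^{rd-1}$ gives $p_2\le(2/d)^{rd}/2\le8/d^4\le0.5/d^2$. If $d\le3$, then $T^\perp=\{0\}$ and $k\le2$, so $p_1=0$, and $P\{\chi_2^2>t\}=e^{-t/2}$ gives $p_2\le d^{-8/3}\le0.9/d^2$. In both cases $p_1+p_2\le0.9/d^2$. \hfill$\square$

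\end{document}
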